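\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cG}{\mathfrak G}
\newcommand{\cA}{\mathcal A}
\newcommand{\B}{\{0,1\}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\pr}[1]{\textnormal{\textsc{#1}}}

\title{State-Space Explosion Is Unavoidable\\ in Sparse Asynchronous Boolean Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An asynchronous Boolean network with $n$ variables has $2^n$ states. Symbolic algorithms for strongly connected components (SCCs) and attractors are designed to avoid enumerating them. One may hope for a guaranteed exponential saving when every variable has only a few regulators, and for fixed points such a saving exists.

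This paper shows that the long-term dynamics behaves differently. An asynchronous network of in-degree and out-degree two can simulate a machine with $S$ bits of memory using only $S+O(S^{5/6})$ variables. The same holds for nested canalising networks of in-degree three.

We derive three consequences for both classes. First, deciding whether feedback through one input can stabilise a given variable takes deterministic time $2^{n\pm o(n)}$. The lower bound holds for random-access machines and needs no complexity assumption. Second, a unique attractor can have diameter $2^{n-o(n)}$, and it can require a binary decision diagram of size $2^{n-o(n)}$ under every variable order. Third, a $(2-\varepsilon)^n$ algorithm for SCC queries would give the same speed-up for general nondeterministic space-bounded computation.
\end{abstract}

\section*{Introduction}

Many models in systems biology and in verification are short descriptions of very large graphs. An asynchronous Boolean network consists of $n$ update rules and describes a graph with $2^n$ vertices. The bottom SCCs of this graph, called attractors, are the long-term behaviours of the model. When the rules also depend on parameters or external signals, each valuation of these acts as a colour, and the graph becomes edge-coloured.

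Bene\v{s}, Brim, Pastva and \v{S}afr\'anek~\cite{BBPS} gave a symbolic algorithm, based on binary decision diagrams (BDDs), that decomposes such a graph into SCCs for all colours together. It performs well in experiments. As they point out, however, its worst-case bound is the same as for treating the colours one by one. This leaves a basic question open: can these graphs always be analysed in substantially less time than it takes to list them?

There are two reasons to expect a positive answer for sparse networks. The first is that their fixed points are the solutions of a sparse constraint system. Since the recent refutation of the Exponential Time Hypothesis, these can be counted in time $2^{O(n/\sqrt{\log n})}$; see~\cite{Gaspers}. The second is asynchrony itself. In a typical state of a bounded-degree network, linearly many variables are ready to change, and nothing can stop them. Such a network seems unable to hold anything close to $n$ bits of information, and self-timed circuits indeed spend several gates on each stored bit. If this loss were inherent, it could lead to algorithms running in time $(2-\varepsilon)^n$.

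\paragraph{Contribution}
We prove that the loss is not inherent. A network of in-degree and out-degree two can simulate $S$ bits of memory with $S+o(S)$ variables (Theorem~\ref{thm:sim}). Our memory makes no attempt to prevent unwanted updates. It is arranged so that each of them decreases a potential. Writing certifies an upper bound on the potential, reading certifies a lower bound, and a short checksum forces the two bounds to meet. This yields the following results.
\begin{itemize}
\item Attractor control by feedback has deterministic time complexity $2^{n\pm o(n)}$, already with two colours (Theorem~\ref{thm:control}). This is unconditional and covers all deterministic algorithms, symbolic or not.
\item The BDD of an attractor can have $|V|^{1-o(1)}$ nodes under every variable order, where $V$ is the state space. With a set $C$ of colours, the bound becomes $(|V|\cdot|C|)^{1-o(1)}$ (Theorem~\ref{thm:bdd}). In the worst case, no algorithm that outputs the coloured decomposition as a BDD improves polynomially on an explicit search for each colour.
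\item For arbitrary algorithms, SCC queries are as hard as simulating nondeterministic space, with no loss in the exponent (Theorem~\ref{thm:time}). This result is conditional. The queries lie in PSPACE, so an unconditional bound would separate P from PSPACE.
\end{itemize}

\subsection*{Structure of the paper}
Section~\ref{sec:def} defines the problems and states the results. Section~\ref{sec:con} describes the construction and proves the simulation theorem. Section~\ref{sec:scc} applies it to SCC decomposition, and Section~\ref{sec:control} to attractor control. The last section lists open questions.

\subsection*{Related Work}
Symbolic SCC algorithms are usually compared by their number of symbolic steps. This number was reduced from quadratic~\cite{XB} to $O(|V|\log|V|)$~\cite{BGS} and then to $O(|V|)$~\cite{GPP,Larsen}. The linear bound is optimal when the graph is accessible only through image operations~\cite{CDHL}. That lower bound does not apply to an algorithm that can read the update rules.

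Reachability in asynchronous Boolean networks is PSPACE-complete~\cite{Chatain}, and control problems for Boolean networks have long been known to be NP-hard~\cite{Akutsu}. Exponential lower bounds for BDD-based graph algorithms appear in~\cite{Sawitzki}. These results do not determine the base of the exponential. Gray codes give diameter $2^n-1$ when the in-degree is unrestricted, and Melliti et al.~\cite{MRRS} obtain diameter $2^{n/2}$ for monotone networks. The closest construction we know is that of Enciso and Just~\cite{EJ}. They build networks of in-degree and out-degree two with orbits of length $c^n$ for every $c<2$. Their networks are synchronous, so the problem of unwanted updates does not arise.

We use several earlier ideas. Our controller follows the handshake discipline of self-timed circuits, which can be realised with two-input gates~\cite{Varshavsky}. Detecting one-sided errors by a weight is due to Berger~\cite{Berger}. The BDD bound uses a pointer function in the style of Savick\'y and \v{Z}\'ak~\cite{SZ}. The connection with $\mathrm{NL}\ne\mathrm{P}$ follows Wehar~\cite{Wehar}. Unconditional lower bounds through alternation and a hierarchy theorem go back to~\cite{CKS,AIK}. To make this method exact for random-access machines, we adapt the simulation of random access by cyclic circuits due to Heath, Kolesnikov and Ostrovsky~\cite{HKO} and Heath~\cite{Heath}. The new ingredient is the asynchronous memory, which carries all of these arguments over to sparse networks without a loss in the exponent.

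\section{Problem Definition}\label{sec:def}

We first recall how a Boolean network defines a coloured graph, and then formulate the problems that we study.

\subsection{Boolean Networks and Coloured Graphs}

\begin{defi}
A \emph{Boolean network} has $n$ Boolean \emph{variables} and $m$ Boolean \emph{inputs}. Each variable $x$ has an update function $f$, written $x\gets f$. The variables and inputs that occur in $f$ are the \emph{regulators} of $x$. The \emph{states} are $V=\B^n$ and the \emph{colours} are $C=\B^m$.

Given a state and a colour, a variable is \emph{unstable} if its value differs from that of its update function. An unstable variable may \emph{fire}, that is, change its value. The coloured graph $\cG$ has an edge of colour $c$ from $v$ to $v'$ if $v'$ arises from $v$ by firing one variable that is unstable under $c$.
\end{defi}

To \emph{update} a variable is to fire it if it is unstable. A \emph{feedback} is a function $\sigma\colon V\to C$. The graph $\cG(\sigma)$ keeps, at each state $v$, the outgoing edges of colour $\sigma(v)$. Constant feedbacks give the monochromatic graphs $\cG(c)$. An \emph{attractor} of such a graph is an SCC that no edge leaves. The \emph{coloured SCC relation} of~\cite{BBPS} consists of the triples $(v,c,v')$ such that $v$ and $v'$ lie in the same SCC of $\cG(c)$.

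\begin{defi}
A network is \emph{bi-quadratic} if every variable has at most two regulators, and every variable and input regulates at most two variables. It is \emph{3-canalising} if every update function has the form $l_1$, $l_1\circ l_2$ or $l_1\circ(l_2\circ' l_3)$, with literals $l_i$ and $\circ,\circ'\in\{\land,\lor\}$.
\end{defi}

The second class consists of the nested canalising networks of in-degree at most three. \emph{Throughout the paper, we fix either one of the two classes and call its members sparse.} Every statement holds for both choices.

In two places we consider a sparse network \emph{with a table}. Here one variable is exempt from the restriction on its update function. It has $O(\log n)$ regulating variables and is given by a truth table whose entries are constants or literals of inputs. This variable plays the role of an uninterpreted function in the partially specified networks of~\cite{BBPS}.

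\subsection{Analysis Problems and Main Results}

\begin{prob}[SCC queries]
Given a network without inputs and states $v,v'$, decide one of the following: whether $v'$ is reachable from $v$; whether $v$ and $v'$ lie in the same SCC; whether $v'$ lies in an attractor; whether the network has exactly one attractor.
\end{prob}

\begin{prob}[Attractor control]
Given a network with one input and a variable $y$, decide whether there is a feedback $\sigma$ such that $\cG(\sigma)$ has an attractor on which $y$ is constantly $0$.
\end{prob}

Our model of computation is the deterministic word RAM with a standard instruction set and unit cost per instruction. The word length may be any polynomial in the input length. A BDD is an ordered binary decision diagram~\cite{Bryant}.

\begin{thm}\label{thm:control}
Attractor control for sparse networks with $n$ variables can be decided in time $2^n n^{O(1)}$. It cannot be decided in time $O(2^{\,n-n^{6/7}})$.
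\end{thm}

In-degree two is the threshold. If every variable has at most one regulator, the ancestors of $y$ form a chain that ends in a constant, the input or a cycle. It then suffices to test whether they have a stable valuation with $y=0$.

\begin{thm}\label{thm:bdd}
The following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(a)] Some sparse network with $n$ variables and no inputs has a unique attractor, and its diameter is at least $2^{\,n-O(n^{5/6})}$.
\item[(b)] Some sparse network with $n$ variables and no inputs has a unique attractor, and its BDD has at least $2^{\,n-O(n^{5/6})}$ nodes under every variable order.
\item[(c)] Let $m$ be polynomially bounded in $n$. Some sparse network with a table, $n$ variables and $m$ inputs has a unique attractor for each colour, and the BDD of
\[\cA=\{(v,c)\mid v\text{ lies in the attractor of }\cG(c)\}\]
has at least $2^{(1-O(n^{-1/6}))(n+m)}$ nodes under every variable order. The same bound holds for the coloured SCC relation.
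\end{enumerate}
\end{thm}

\begin{thm}\label{thm:time}
Let $\gamma>0$, and suppose that one of the SCC queries can be answered for sparse networks in time $2^{\gamma n}n^{O(1)}$.
\begin{enumerate}
\item[(a)] Let $S$ be a polynomial of degree at least two. Every nondeterministic Turing machine with a binary work tape of length $S=S(\ell)$ on inputs of length $\ell$ can be simulated in deterministic time $2^{\gamma S+o(S)}$.
\item[(b)] If the algorithm also handles networks with a table, then satisfiability of polynomial-size Boolean formulas on $N$ variables can be decided in time $2^{\gamma N+o(N)}$.
\item[(c)] If the supposition holds for every $\gamma>0$, then $\mathrm{NL}\neq\mathrm{P}$.
\end{enumerate}
\end{thm}

\section{Construction}\label{sec:con}

Our networks have two parts. A \emph{controller} is reliable under every order of updates, but it spends a constant number of variables per bit. It can therefore hold only $o(n)$ bits. The \emph{memory} spends asymptotically one variable per bit, but it is unreliable. The controller detects every error before it uses the data, and it can always start again.

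\subsection{The Controller}

An \emph{environment} is a set of variables, called \emph{cells}, that are regulated by other cells and by external bits called \emph{pins}. We require that the regulations among the cells are acyclic, and that the all-zero valuation is stable when all pins are $0$.

A \emph{program of size $s$} is a nondeterministic Turing machine with a fixed finite control and alphabet. It works on a tape of $s$ squares with a prescribed initial content. Every pin is a bit of its own square and is initially $0$. A square may also be attached to a cell or an input, which is then called a \emph{port}.

The program has two special instructions. To \emph{abort} is to idle forever. The instruction \pr{Read} either aborts, or returns a value that the port of the scanned square had at some moment during the instruction. Cells may fire at any time during an execution. An execution is \emph{faithful} if it does not abort, cells fire only between instructions, and every \pr{Read} returns the current value.

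\begin{lem}\label{lem:controller}
Given an environment and a program of size $s$, one can construct in polynomial time a controller with $O(s)$ variables, among them the pins. Each has an update function of the form $l_1$, $l_1\land l_2$ or $l_1\lor l_2$. A pin regulates one controller variable, while every other controller variable and every port regulates at most two.

Each configuration $K$ of the program has an associated valuation $\langle K\rangle$ of the controller. Let $v_0$ be the state given by the initial configuration, with all cells $0$. Then:
\begin{enumerate}
\item[(a)] \emph{Soundness.} Every path of $\cG$ from $v_0$, with arbitrary colours, performs a sequence of executions of the program, each possibly cut short. Each execution starts in the initial configuration, with some valuation of the cells. A step of the program takes at least one edge. Whenever the controller has the valuation $\langle K\rangle$, the current configuration is $K$.
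\item[(b)] \emph{Completeness.} For a fixed colour, every faithful execution that starts with all cells $0$ and ends in $K$ is performed by a path from $v_0$ that ends with $\langle K\rangle$. The same holds under any feedback, except that the feedback determines the values read from inputs.
\item[(c)] \emph{Recovery.} Under every feedback, $v_0$ is reachable from every state.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Rounds.} We first describe a synchronous system. It uses \emph{sensors}, each of which has a \emph{condition}. A port $x$ has two sensors, with conditions $x$ and $\neg x$. There are also a \emph{coin} sensor and a \emph{restart} sensor, both with condition \emph{true}. A register of $O(s)$ bits holds the tape and one \emph{answer bit} per sensor. The state of the finite control is recorded in the scanned square.

In a \emph{round}, all bits are recomputed. If the restart answer bit is $1$, the register receives its initial value, in which all answer bits are $0$. Otherwise every sensor delivers a new answer and the machine makes one step, using the old coin bit to resolve nondeterminism. Thus every new bit depends on $O(1)$ old bits and at most one sensor. We let the program begin with two idle steps, so that coins are available when needed.

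The instruction \pr{Read} waits for two rounds. It returns a value whose sensor answered $0$ in the first round and $1$ in the second, and it aborts if there is none.

\smallskip\noindent
\emph{Registers.} The network has two copies $\mathsf A$ and $\mathsf B$ of the register. Each bit is a \emph{ring}
\[
\rho_1\gets\rho_r\lor\mathit{set},\qquad
\rho_2\gets\rho_1\land\neg\mathit{reset},\qquad
\rho_i\gets\rho_{i-1}\quad(3\le i\le r).
\]
A ring is \emph{uniform} if all its variables agree. Every use of the bit, as a literal in a test or as a pin, has its own variable among $\rho_2,\dots,\rho_{r-1}$. Pins are taken from $\mathsf A$. The total length of the rings is $O(s)$.

\smallskip\noindent
\emph{Charts.} A \emph{chart} is an acyclic flowchart, with one start and one end, built from the gadgets of Figure~\ref{fig:gadgets}. Each entry variable copies the exit variable that precedes it in the flowchart.

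Chart~1 computes the bits of $\mathsf B$ one after another. For each bit it runs a constant-size decision tree over $\mathsf A$ and at most one sensor. It merges the leaves into one ``write 0'' and one ``write 1'' gadget, omitting a gadget that is never used, and then merges their exits. Each sensor has exactly one test gadget. Chart~2 copies $\mathsf B$ to $\mathsf A$ in the same way, and then passes through the exposure gadget of every sensor.

\begin{figure}[t]
\centering
\begin{tabular}{llll}
\toprule
Gadget & Entries & Exits & Other variables\\
\midrule
test of a bit $\rho$ & $t$ & $t_1\gets t\land\rho$,\quad $t_0\gets t\land\neg\rho$ & \\
test of a sensor & $t$ & $t_1\gets t\land u$,\quad $t_0\gets t\land\neg u$ & $u\gets w\lor t_1$\\
exposure of a sensor & $t$ & $t'\gets t\lor w$ & $w\gets t\land\varphi$\\
write 1 & $\mathit{set}$ & $t'\gets \mathit{set}\land\rho_r$ & \\
write 0 & $\mathit{reset}$ & $t'\gets \mathit{reset}\land\neg\rho_1$ & \\
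merge & $t,\tilde t$ & $t'\gets t\lor\tilde t$ & \\
\bottomrule
\end{tabular}
\caption{The gadgets. A sensor with condition $\varphi$ has two variables $w$ and $u$. We count $w$ as part of chart~2, while $u$ belongs to neither chart.}\label{fig:gadgets}
\end{figure}

The first entry of chart $i$ copies a variable $r_i$, and a variable $a_i$ copies its last exit. The two charts are linked by
\[
r_1\gets\neg q'\land\neg a_2,\qquad r_2\gets q\land\neg a_1,\qquad
q\gets a_1\lor q',\qquad q'\gets q\land\neg a_2 .
\]
The degree bounds follow by inspection. A \emph{boundary state} is one in which these six variables and both charts are $0$, and all rings are uniform. The valuation $\langle K\rangle$ is the boundary valuation in which both registers hold $K$, all answer bits are $0$, and all variables $u$ are $0$.

\smallskip\noindent
\emph{Waves.} Suppose that both charts are $0$ and the rings are uniform. Let $r_i$ rise and stay at $1$, while the other chart stays at $0$. We claim that the entries and exits along a single path of chart $i$ rise one after another, that none of them falls, and that this wave can always advance until $a_i$ rises.

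This is clear for merges and exposures. It is clear for tests of bits, because a chart never writes the register that it tests. In ``write 1'', either the ring already holds $1$, or $\rho_1,\dots,\rho_r$ rise in this order. In ``write 0'', either it already holds $0$, or $\rho_2,\dots,\rho_r,\rho_1$ fall in this order. In both cases the exit rises only when the ring is uniform again.

In the test of a sensor we have $w=0$. The exit $t_1$ can rise only if $u=1$, and it then holds $u$ at $1$. Hence $u$ cannot rise. Either $t_1$ rises and blocks $t_0$, or $u$ is or becomes $0$, after which only $t_0$ can rise. This proves the claim.

If $r_i$ now falls, the same path falls in the same order. The exit of an exposure waits until $w=0$. So when $a_i$ falls, the whole chart is $0$ again.

It follows from the four linking functions that, from a boundary state, the six variables can change only in the order
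\begin{equation}\label{eq:cycle}
r_1{\uparrow},\ a_1{\uparrow},\ q{\uparrow},\ q'{\uparrow},\ r_1{\downarrow},\ a_1{\downarrow},\
r_2{\uparrow},\ a_2{\uparrow},\ q'{\downarrow},\ q{\downarrow},\ r_2{\downarrow},\ a_2{\downarrow}.
\end{equation}
This performs one round and ends in a boundary state. A pin changes at most once in the round, and only if the program changes it.

\smallskip\noindent
\emph{Soundness.} Suppose that a sensor answers $0$ and then $1$. Then $u$ rose between the two tests. Hence so did $w$, and the condition held at that moment. Thus \pr{Read} behaves as specified, which proves (a).

\smallskip\noindent
\emph{Completeness.} The answer $0$ is always available: update $u$ just before the test. If the condition holds when $a_2$ has just risen, we can raise $w$ and $u$. Leaving $u$ alone until the test then gives the answer $1$ in the next round. In this way we choose the coins, avoid restarts and complete each \pr{Read}.

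For an input, both sensors are exposed when $a_2$ has just risen. Whichever colour the feedback selects there, one of the two variables $w$ can rise. No other firing that we use depends on the colour. Finally, we take all answers $0$ in the last round and lower all variables $u$. This proves (b).

\smallskip\noindent
\emph{Recovery.} In an arbitrary state, update $q'$, $r_1$ and $r_2$ in this order. Now $q'\le q$. Moreover, $r_1=1$ implies $q=0$, and $r_2=1$ implies $q=1$. So at most one $r_i$ is $1$. For each $i$ with $r_i=0$, update chart $i$ and $a_i$ in topological order, which makes them $0$. Then make the rings written by this chart uniform.

If $r_1=r_2=0$, update $q'$ once more. We are then at the start or in the middle of~\eqref{eq:cycle}.

If $r_i=1$, update chart $i$ gadget by gadget. In a sensor test, use the order $t_1,u,t_0$. For a written ring, first update $\mathit{set}$ and $\mathit{reset}$, then go twice around the ring, and then update the exits. The result is a single complete wave, with uniform rings and $a_i=1$. The six linking variables have values that occur in~\eqref{eq:cycle} at such a moment.

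In either case we can finish the round and reach a boundary state. In at most three further rounds, the restart sensor resets both registers. We then lower all variables $u$ and update the cells in topological order, which gives $v_0$. None of these firings needs a particular colour, so (c) follows.
\end{proof}

A table is added by one more sensor. Its condition says that the table entry at a given address equals a given bit, both written on the tape. The variable $w$ of this sensor is the exempt variable. The program reads an entry by guessing the bit and aborting unless the sensor answers $0$ and then $1$. Lemma~\ref{lem:controller} remains valid with the same proof. We use tables only with a fixed colour.

\subsection{Memory Blocks}

Fix an integer $h\ge2$, and put $k=h^3$ and $b=hk=h^4$. A \emph{block} has cells $x_{j,i}$ in rows $1\le j\le h+2$ and columns $1\le i\le k$. The $b$ cells in rows $1,\dots,h$ are the \emph{data cells}. The cells $o_i=x_{h+2,i}$ are the \emph{outputs}. They satisfy $o_i\gets x_{h+1,i}$, and they are the only ports of the block. The rows $j\le h+1$ depend on the class of networks:
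\begin{align*}
\text{\emph{grid block} (bi-quadratic):}\qquad & x_{j,i}\gets x_{j,i-1}\oplus x_{j-1,i},\\
\text{\emph{lane block} (3-canalising):}\qquad & x_{j,i}\gets p_j\lor(p'_j\land x_{j-1,i}).
\end{align*}
Here $p_j$ and $p'_j$ are pins of row $j$, and we put $x_{j,0}=p_j$ and $x_{0,i}=0$. The grid block has no pins $p'_j$.

The program accesses a block through two procedures, $\pr{Store}(d)$ and $\pr{Load}(\kappa)$, shown in Figure~\ref{fig:proc}. Between them it remembers only a checksum $\kappa=\chi(d)$ of the word $d\in\B^b$. All pins of the block are $0$ outside these procedures.

\paragraph{Shaking and counting}
For $j\le h+1$, the subroutine $\pr{Shake}(j)$ changes the pins of rows $j,\dots,h+1$ nondeterministically, and ends with all of them $0$. It guarantees nothing about the cells. However, in a faithful execution it \emph{can} give rows $j,\dots,h+2$ any valuation, without firing a cell in an earlier row.

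To see this, note that a single row $j'\le h+1$ can be set arbitrarily by firing only its own cells. In a lane block, we fire the chosen cells under $p_{j'}=1$ and under $p_{j'}=0$. In a grid block, we treat $i=k,\dots,1$ in turn. Updating $x_{j',1},\dots,x_{j',i}$ in this order gives $x_{j',i}$ either value, depending on $p_{j'}$. The outputs are set first, by copying them from row $h+1$.

For $N\in\mathbb N^k$, the subroutine $\pr{Count}(N)$ first reads all outputs. While $N\ne0$, it guesses $i$ with $N_i>0$, reads $o_i$, aborts unless the value differs from the previous reading of $o_i$, and decrements $N_i$. If it completes, each $o_i$ fired at least $N_i$ times during the call. Conversely, any firing sequence with exactly $N_i$ firings of each $o_i$ is matched by a faithful execution.

\paragraph{The potential of a grid block}
For a cell $x$, let $P(x)\in\mathbb N^k$ count the paths of regulations from $x$ to each output. Thus $P(o_i)$ is the unit vector $e_i$. For any other cell, $P(x)$ is the sum of $P$ over the \emph{children} of $x$, that is, the cells that $x$ regulates. For a set $U$ of cells, put $\Psi(U)=\sum_{x\in U}P(x)$. Let $F_j$ be the value of $\Psi$ on the set of all cells in rows $j,\dots,h+2$. Vectors are compared coordinatewise.

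For $d\in\B^b$ and $j\le h$, let $z_j(d)$ be the set of cells of row $j$ that are unstable when the data cells hold $d$ and the pins are $0$. These sets determine $d$, cell by cell. The checksum is
\[
\chi(d)=\bigl(\|\Psi(z_1(d))\|_1,\dots,\|\Psi(z_h(d))\|_1\bigr).
\]

\paragraph{Checking a cell of a lane block}
For a lane block, $\chi(d)$ lists the number of ones in each row of $d$. The subroutine $\pr{Check}(j,i,a)$ calls $\pr{Shake}(j+1)$, sets $p'_{j+1},\dots,p'_{h+1}$ to $1$, and calls $\pr{Count}((h+2-j)e_i)$. It aborts unless the last reading of $o_i$ is $a$, and then clears the pins.

\begin{figure}[t]
\centering
\begin{tabular}{lll}
\toprule
 & Grid block & Lane block\\
\midrule
$\pr{Store}(d)$
 & \textbf{for} $j=1,\dots,h$ & \textbf{for} $j=1,\dots,h$\\
 & \quad$\pr{Shake}(j)$ & \quad$\pr{Shake}(j)$\\
 & \quad$\pr{Count}(F_j-\Psi(z_j(d)))$ & \quad$\pr{Check}(j,i,0)$ for all $i$ with $d_{j,i}=0$\\
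 & $\pr{Shake}(h+1)$ & $\pr{Shake}(h+1)$\\
\midrule
$\pr{Load}(\kappa)$
 & guess $d'$ with $\chi(d')=\kappa$ & guess $d'$ with $\chi(d')=\kappa$\\
 & \textbf{for} $j=h,\dots,1$ & \textbf{for} $j=h,\dots,1$\\
 & \quad$\pr{Shake}(j+1)$ & \quad$\pr{Check}(j,i,1)$ for all $i$ with $d'_{j,i}=1$\\
 & \quad$\pr{Count}(F_{j+1}+\Psi(z_j(d')))$ & \\
 & \textbf{return} $d'$ & \textbf{return} $d'$\\
\bottomrule
\end{tabular}
\caption{Writing and reading a block. Reading may destroy the content.}\label{fig:proc}
\end{figure}

\paragraph{Space}
A path in the grid is determined by its start and by the columns in which it descends. Hence $\|P(x)\|_1\le k^{h+1}$, and all numbers above have $O(h\log h)$ bits. The vector $\Psi(U)$ can be computed row by row, keeping one number per column. For both blocks, a checksum therefore has $O(h^2\log h)=O(h^3)$ bits, and the procedures need $O(h^4\log h)$ squares of workspace.

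\paragraph{Example}
Take a grid with one data row and, for brevity, three columns. The data cells have the vectors $(1,2,3)$, $(0,1,2)$ and $(0,0,1)$. In the word $110$, the first and third cells are unstable, so the checksum is $7$. If the first cell fires by accident, the word becomes $010$. Now the second and third cells are unstable, and their vectors have total weight $4$. The outputs can no longer fire as often as $\pr{Load}(7)$ requires.

\subsection{Correctness of the Memory Blocks}

\begin{lem}\label{lem:memory}
Both blocks have the following properties.
\begin{enumerate}
\item[(a)] From any valuation of the cells, $\pr{Store}(d)$ has a faithful execution that leaves $d$ in the data cells and $0$ in all other cells. From this valuation, $\pr{Load}(\chi(d))$ has a faithful execution.
\item[(b)] Suppose that $\pr{Store}(d)$ completes, and that the next procedure applied to the block is $\pr{Load}(\chi(d))$. If the latter completes, it returns $d$.
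\item[(c)] Suppose that $\pr{Store}(d)$ completes, and that at some moment before the next procedure the data cells hold a word $d'$ with $\chi(d')=\chi(d)$. Then $d'=d$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Grid block.} Let $U_j$ be the current set of unstable cells in row $j$, and let $U_{\ge j}$ be the union of $U_j,\dots,U_{h+2}$. When a cell fires, it becomes stable, and each of its children switches between stable and unstable. This gives two facts about a period in which no cell of rows $1,\dots,j-1$ fires.
\begin{enumerate}
\item[(i)] If all pins are constant, the vector that counts the output firings is at most the decrease of $\Psi(U_{\ge j})$. Equality holds if every firing is \emph{lossless}, meaning that all children of the firing cell were stable.
\item[(ii)] If $j\le h$ and $p_j$ is constant, then $\Psi(U_j)$ changes only when a cell $x_{j,i}$ fires. It then decreases by at least $P(x_{j+1,i})\neq0$.
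\end{enumerate}

For (a), note that the rows after row $j$ can be made stable by lossless firings: always fire a last unstable cell in topological order. This terminates because the regulations are acyclic. An unstable cell of row $j$ whose right neighbour is stable or absent can then fire losslessly. This moves the instability one place to the right, or out of the row, and we stabilise the later rows again. Working from the right, we can thus turn the full set $U_j$ into any subset of the row, and any subset into the empty set.

In iteration $j$ of \pr{Store}, let \pr{Shake} make all cells of rows $j,\dots,h+2$ unstable. Such a valuation exists by acyclicity. Then move losslessly to $U_{\ge j}=z_j(d)$. By (i), the outputs fire exactly as often as \pr{Count} requires. After the loop the data cells hold $d$, and the last \pr{Shake} can clear the other cells. In \pr{Load}, guess $d'=d$. In iteration $j$, make all later rows unstable and move losslessly to $U_{\ge j}=\emptyset$.

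For (b), let $\tau_j$ be the end of the \pr{Count} in iteration $j$ of \pr{Store}. Let $\tau'_j$ be the start of the \pr{Count} in iteration $j$ of \pr{Load}. We show by induction on $j$ that no cell of row $j$ fires between $\tau_j$ and $\tau'_j$, and that $z_j(d')=z_j(d)$.

Consider the period from the start of the first of these two calls to the end of the second. It lies between $\tau_{j'}$ and $\tau'_{j'}$ for every $j'<j$, so no earlier row fires in it. The pin $p_j$ is $0$ throughout. Applying (i) to the two calls gives
\begin{align*}
\Psi(U_j(\tau_j))&\le\Psi(U_{\ge j}(\tau_j))\le F_j-\bigl(F_j-\Psi(z_j(d))\bigr),\\
F_{j+1}+\Psi(z_j(d'))&\le\Psi(U_{\ge j}(\tau'_j))\le F_{j+1}+\Psi(U_j(\tau'_j)).
\end{align*}
Together with (ii), this yields
\begin{equation}\label{eq:squeeze}
\Psi(z_j(d'))\le\Psi(U_j(\tau'_j))\le\Psi(U_j(\tau_j))\le\Psi(z_j(d)).
\end{equation}
The two outer vectors have the same norm, because $\chi(d')=\chi(d)$. So all four vectors are equal, and by (ii) no cell of row $j$ fired. The vectors $P(x_{j,1}),\dots,P(x_{j,k})$ are linearly independent, since the first non-zero coordinate of $P(x_{j,i})$ is the $i$-th. Hence $z_j(d')=z_j(d)$. This completes the induction and gives $d'=d$.

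For (c), let every $\tau'_j$ be the moment in question. The first inequality of~\eqref{eq:squeeze} is then an equality by definition, and the same induction applies.

\smallskip\noindent
\emph{Lane block.} During the \pr{Count} in $\pr{Check}(j,i,a)$, each of the $r=h+2-j$ cells below $x_{j,i}$ copies its predecessor. Suppose that $x_{j,i}\ne a$ throughout this call. Then the number of unstable cells among these $r$ never grows, and it drops whenever $o_i$ fires. After $r$ firings of $o_i$ they are all stable, so the last reading differs from $a$. Therefore a completed \pr{Check} implies that $x_{j,i}=a$ at some moment during it.

Conversely, if $x_{j,i}=a$, then \pr{Check} has a faithful execution that does not fire rows $1,\dots,j$. Let \pr{Shake} give the $r$ cells alternating values, so that all of them become unstable, and then fire losslessly. Part (a) follows by letting $\pr{Shake}(j)$ write row $j$ of $d$.

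After the call $\pr{Shake}(j)$ in iteration $j$ of \pr{Store}, the pins of row $j$ stay $0$ until iteration $j$ of \pr{Load} is over. The cells of this row can only fall during that time. After the checks in \pr{Store}, the row is therefore at most row $j$ of $d$. In both (b) and (c), it follows that $d'\le d$ coordinatewise. The rows have equal weights, so $d'=d$.
\end{proof}

\subsection{The Simulation Theorem}

By a \emph{machine} we mean an alternating Turing machine with two tapes. The \emph{main tape} is binary, has length $S$ and is initially zero. The \emph{auxiliary tape} has length $S'$ and a prescribed initial content. The heads can detect the ends of the tapes. Every universal configuration has exactly two successors. Acceptance is defined inductively, so infinite computations do not accept.

\begin{thm}\label{thm:sim}
Fix a machine $M$. Given $S$ and the initial auxiliary tape, one can construct in time $(S+S')^{O(1)}$ a sparse network with $n$ variables, where
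\[S\le n\le S+O(S^{5/6}+S').\]
It has one input, or none if $M$ has no universal states. It comes with a variable $\acc$ and states $v_0,v_1$, where $\acc=1$ in $v_1$, such that:
\begin{enumerate}
\item[(a)] under every feedback, $v_0$ is reachable from every state;
\item[(b)] if $M$ accepts, then under every feedback $v_1$ is reachable from $v_0$;
\item[(c)] if $M$ does not accept, then under some feedback no state with $\acc=1$ is reachable from $v_0$;
\item[(d)] if $M$ is deterministic and accepts after $t$ steps, then every path from $v_0$ to $v_1$ has length at least $t$.
\end{enumerate}
For a network with a table, $M$ may also have random access to a read-only string of polynomial length.
\end{thm}

\begin{proof}
Let $h=\max(2,\lceil S^{1/6}\rceil)$. The environment consists of $\lceil S/b\rceil=O(h^2)$ blocks, and so has at most $S+O(h^5)$ cells. We cut the main tape into segments of length $b$, one for each block.

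The program first stores the zero word in every block. It keeps on its own tape the auxiliary tape, all checksums, and the segment under the main head. When that head leaves the segment, the program stores it and loads the next one. Existential choices are guessed. At a universal configuration, the program reads the input and moves to the successor named by its value. If $M$ accepts, the program erases its tape, sets a further pin $\acc$, and idles in a fixed configuration $K_1$. The state $v_1$ consists of $\langle K_1\rangle$ and all cells $0$.

Each block needs $O(h^3)$ squares for its pins, ports and checksum. The workspace of $O(h^4\log h)$ squares is shared. Thus the program has size $O(h^5+S')$, and Lemma~\ref{lem:controller} gives a network of the stated size. With lane blocks it is 3-canalising. With grid blocks it is bi-quadratic, since a pin regulates at most one cell and an output regulates no cell.

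Part (a) is Lemma~\ref{lem:controller}(c). By Lemma~\ref{lem:controller}(a) and Lemma~\ref{lem:memory}(b), every execution follows a computation of $M$ from its initial configuration. This gives (d). For (b), we use the faithful executions of Lemma~\ref{lem:memory}(a) and follow a finite accepting tree of $M$. The feedback only selects a branch of this tree.

For (c), let $X$ be the least set of states that contains all states with $\acc=1$, and every state that has, for each colour, an edge of that colour into $X$. If $v_0\in X$, then $\acc=1$ can be reached against every rule that chooses the next colour from the path so far.

Consider the following rule. While the program reads the input at a non-accepting universal configuration, choose the colour that names a non-accepting successor. The initial configuration is non-accepting, and so is every successor of a non-accepting existential configuration. Under this rule, therefore, no execution sets $\acc$. Hence $v_0\notin X$. Every state outside $X$ has a colour whose edges all stay outside $X$, and these colours form the required feedback.
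\end{proof}

We can raise the number of variables to any larger value by lengthening a ring. We also use the \emph{extended network}, which has one more variable $y\gets y\lor\acc$. Since $y$ never falls, it is constant on each attractor. By (a), under every feedback there is exactly one attractor with $y=1$. Again by (a), an attractor with $y=0$ must contain the state $v_0$ extended by $y=0$. Thus, for every feedback,
\begin{equation}\label{eq:ext}
\text{an attractor with $y=0$ exists}\iff\text{no state with $\acc=1$ is reachable from $v_0$.}
\end{equation}

\section{Lower Bounds for SCC Decomposition}\label{sec:scc}

We first consider algorithms that work with BDDs, and then arbitrary algorithms.

\subsection{Symbolic Algorithms}

An attractor of our networks contains many states with corrupted memory, and these could make its BDD small. We use Lemma~\ref{lem:memory}(c) to find a large set of states on which membership in the attractor is known exactly.

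\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Choose $S=n-\Theta(n^{5/6})$ so that the networks below have at most $n$ variables, and pad them to exactly $n$. By Lemma~\ref{lem:controller}(c), each $\cG(c)$ has a unique attractor, namely the set of states reachable from $v_0$.

For (a), apply Theorem~\ref{thm:sim} to a machine that counts through all $2^S$ values of its main tape and then accepts. Both $v_0$ and $v_1$ lie in the attractor, and the distance from $v_0$ to $v_1$ is at least $2^S$.

We now prove (c). For $m=0$ no table is needed, and the argument gives (b). Take $h$ and the blocks as in Theorem~\ref{thm:sim}, and let the table list the inputs. Let $Z$ be the set of all data cells and inputs, numbered $1,\dots,|Z|$. Then $|Z|=n+m-O(n^{5/6})$. Divide $Z$ into $R=O(|Z|/b)$ \emph{parts}: the data cells of each block, and groups of at most $b$ inputs. A valuation of a group of inputs has the empty checksum. Let $e=O(h^3)$ bound the length of a checksum.

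\smallskip\noindent
\emph{The program.} An \emph{advice} $\alpha=(\beta,L,\kappa)$ consists of a part $\beta$, a set $L\subseteq\beta$ and a checksum $\kappa$. Let $\Lambda(\alpha)$ be the lexicographic list of the valuations of $\beta$ that vanish outside $L$ and have checksum $\kappa$. A valuation $\zeta$ of $Z$ is \emph{$\alpha$-good} if, for some $\pi\le|Z|$, its restriction to $\beta$ is the $\pi$-th member of $\Lambda(\alpha)$ and $\zeta_\pi=1$.

The program guesses $\alpha$ and $\pi$. For each block, it guesses a word and stores it. It aborts unless these words and the inputs form an $\alpha$-good valuation with this $\pi$. The test needs only the valuation of $\beta$ and one more bit, and $\Lambda(\alpha)$ can be enumerated in the workspace. Finally, the program erases everything except $\alpha$ and the vector $\vec\kappa$ of block checksums. It then idles in a final configuration $K(\alpha,\vec\kappa)$. The size of this program is $O(h^5)$.

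Let $\zeta$ be a valuation of $Z$ whose block checksums are $\vec\kappa$. Together with $\langle K(\alpha,\vec\kappa)\rangle$ and the value $0$ in all non-data cells, it defines a state and a colour. We claim that
\begin{equation}\label{eq:good}
\text{this pair lies in }\cA\iff\zeta\text{ is $\alpha$-good.}
\end{equation}
If $\zeta$ is $\alpha$-good, the state is reachable by Lemma~\ref{lem:controller}(b) and Lemma~\ref{lem:memory}(a). Conversely, suppose that it is reachable. The last execution on the path has stored words with checksums $\vec\kappa$, and has verified that they form an $\alpha$-good valuation with the inputs. By Lemma~\ref{lem:memory}(c), that valuation is $\zeta$.

\smallskip\noindent
\emph{Counting subfunctions.} Fix a variable order. Put $\lambda=e+\lceil\log_2|Z|\rceil=O(h^3)$. Let $T$ consist of the last $\lambda R=O(|Z|/h)$ elements of $Z$ in this order. Some part $\beta$ contains a set $L\subseteq T$ of size $\lambda$. By the pigeonhole principle, there is a checksum $\kappa$ such that $\alpha=(\beta,L,\kappa)$ satisfies $|\Lambda(\alpha)|\ge2^{\lambda-e}\ge|Z|$.

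Let $U=Z\setminus(T\cup\beta)$, and fix all elements of $Z\setminus(U\cup L)$ to $0$. Again by the pigeonhole principle, there is a set $H$ of at least $2^{|U|-eR}$ valuations of $U$ that give the same checksums to all blocks other than $\beta$. Let $\vec\kappa$ consist of these checksums, together with $\kappa$ if $\beta$ is a block. Fix the controller to $\langle K(\alpha,\vec\kappa)\rangle$ and the non-data cells to $0$. Fixing variables does not enlarge a BDD. What remains is a function of $U\cup L$, and all of $U$ precedes all of $L$.

Take two distinct members of $H$, and let them differ at the element numbered $\pi$. Extend both by the $\pi$-th member of $\Lambda(\alpha)$. Both extensions have checksums $\vec\kappa$, and exactly one of them is $\alpha$-good. By~\eqref{eq:good}, the two members of $H$ induce different functions of $L$, so they lead to different BDD nodes. The BDD therefore has at least
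\[
|H|\ge2^{|Z|-\lambda R-b-eR}=2^{(1-O(n^{-1/6}))(n+m)}
\]
nodes. Finally, $\cA$ arises from the coloured SCC relation by fixing its first component to $v_0$. So the bound holds for that relation as well.
\end{proof}

Part (a) also bounds the number of symbolic steps. For any pivot in the attractor, the distance from $v_0$ to the pivot and the distance from the pivot to $v_1$ sum to at least $2^S$. An algorithm that finds an SCC by growing forward and backward sets from a pivot thus needs $2^{n-o(n)}$ image operations. This includes the lock-step algorithm of~\cite{BBPS}, with or without saturation.

\subsection{Arbitrary Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
For (a), put the input on the auxiliary tape and apply Theorem~\ref{thm:sim}. The network has no inputs and $S+o(S)$ variables. By parts (a)--(c) of that theorem, each of the following is equivalent to acceptance: $v_1$ is reachable from $v_0$; the two states lie in the same SCC; $v_1$ lies in an attractor. By~\eqref{eq:ext}, acceptance is also equivalent to the extended network having exactly one attractor.

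For (b), put the formula in the table. The machine guesses an assignment on a main tape of length $N$, and evaluates the formula in logarithmic auxiliary space~\cite{Lynch}. The same equivalences apply, with $N+o(N)$ variables.

For (c), part (a) puts every language of $\mathrm{NSPACE}(\ell^2)$ in RAM time $O(2^{\ell^2})$. It is then decidable by a Turing machine in time $2^{c\ell^2}$, for an absolute constant $c$. If $\mathrm{NL}=\mathrm{P}$, padding gives $\mathrm{DTIME}(2^{(c+1)\ell^2})\subseteq\mathrm{NSPACE}(\ell^2)$. This contradicts the time hierarchy theorem.
\end{proof}

\section{Lower Bound for Attractor Control}\label{sec:control}

Theorem~\ref{thm:sim} turns alternating space into attractor control without a loss in the exponent. It remains to turn RAM time into alternating space with the same precision. The classical theorem~\cite{CKS} leaves a constant factor unspecified.

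\subsection{Random Access in Alternating Space}

The proof below follows the ideas of~\cite{HKO,Heath}: make every memory record single-use, and deliver the requests through a routing network that works online. We give it in full because we need the wiring to be computable in place.

\begin{lem}\label{lem:ram}
Suppose that a language is decided by a RAM in time $2^{\ell^2}\ell^{O(1)}$ on inputs of length $\ell$. Then it is accepted by a machine with $S=\ell^2+O(\log\ell)$ and $S'=O(\ell)$, whose auxiliary tape initially holds the input.
\end{lem}

\begin{proof}
\emph{Single-use records.} We first express the computation as a sequence of \emph{records} $\omega_0,\dots,\omega_{T-1}$ of length $\ell^{O(1)}$, where $T=2^{S-1}$ and $S=\ell^2+O(\log\ell)$. Put $\omega_a=0$ for $a\ge T$. We require the following.
\begin{itemize}
\item The record $\omega_t$ contains an address $a_t$, with either $a_t\le t$ or $a_t=T+t$. The addresses are pairwise distinct.
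\item The record $\omega_0$ is computable from the input in polynomial time, and so is $\omega_{t+1}$ from $\omega_t$ and $\omega_{a_t}$.
\item The first bit of $\omega_{T-1}$ tells whether the RAM accepts.
\end{itemize}
To obtain this, represent the RAM memory as a binary trie of polynomial depth, with null pointers for untouched subtrees. Each trie node is a field of one record, and a pointer to the node is the index of that record. A record also holds its own index, the registers, the root pointer and a copy of one trie path.

To access memory, read the nodes on the relevant path, one per step, and keep copies of them. Then write new versions of these nodes from the leaf upwards, one per record. The old versions are no longer referenced, so no record is requested twice. A step that needs no node uses the address $T+t$. The input is written to memory at the start, and the simulation idles once the RAM halts. Each RAM instruction takes $\ell^{O(1)}$ steps.

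\smallskip\noindent
\emph{Routing.} We identify numbers below $2^S$ with words of $S$ bits. For $0\le i\le S$, let $p_i(t)$ consist of the first $i$ bits of $a_t$, followed by the number of $t'<t$ such that $a_{t'}$ has the same first $i$ bits. This number fits in $S-i$ bits, because the addresses are distinct. Each $p_i$ is injective, $p_0(t)=t$, and $p_S(t)=a_t$.

For $i<S$ and $0\le g\le S$, let $p_{i,g}(t)$ take its last $g$ bits from $p_{i+1}(t)$ and its other bits from $p_i(t)$. Let $b_i(t)$ be bit number $i+1$ of $a_t$. We claim that the map $t\mapsto(b_i(t),p_{i,g}(t))$ is injective.

Suppose that $t<t'$ have the same image. The word $p_{i,g}(t)$ begins with the first $i$ bits of $a_t$, so $a_t$ and $a_{t'}$ share their first $i+1$ bits. Then
\[
0<p_{i+1}(t')-p_{i+1}(t)\le p_i(t')-p_i(t)<2^g .
\]
Indeed, the two differences count the times in $[t,t')$ whose addresses share the first $i+1$, respectively $i$, bits with $a_t$. The last inequality holds because $p_i(t)$ and $p_i(t')$ agree outside the last $g$ bits. But $p_{i+1}(t)$ and $p_{i+1}(t')$ agree in the last $g$ bits, so their difference is divisible by $2^g$. This contradiction proves the claim.

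\smallskip\noindent
\emph{Local rules.} A \emph{slot} is named by a tag of $O(\log\ell)$ bits and a position of $S$ bits. For each $t<T$, we give the following slots an intended value:
\begin{align*}
Q[t]&=\omega_t, & A_i[p_i(t)]&=a_t,\\
N_i[p_i(t)]&=(n_0,n_1), & X_{i,g,b_i(t)}[p_{i,g}(t)]&=(a_t,p_{i+1}(t)).
\end{align*}
The slots $N_i$ exist for $i<S$. Here $n_j$ is the number of $t'\le t$ such that $a_{t'}$ begins with the first $i$ bits of $a_t$ followed by $j$.

The \emph{route} of $t$ is the sequence of its slots of types $A$ and $X$. It runs from $A_0$ to $A_S$, and between $A_i$ and $A_{i+1}$ it passes through $X_{i,g,b_i(t)}$ for $g=0,\dots,S$. By the claim, different routes are disjoint. The name and value of a slot on a route determine the next slot, and the two positions differ in at most one bit. Every slot $Y$ on the route of $t$ has a \emph{reply slot} $Y'$, with intended value $\omega_{a_t}$. We also put $A'_S[p]=\omega_p$ for every $p$.

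The values can be derived by the following rules.
\begin{enumerate}
\item Derive $Q[0]$ from the input. For $0<p<T$, derive $Q[p]$ from $Q[p-1]$ and $A'_0[p-1]$. Derive $A_0[p]$ from $Q[p]$.
\item Derive $N_i[p]$ from $A_i[p]$, using also $N_i[p-1]$ if the last $S-i$ bits of $p$ are not all zero.
\item Derive $X_{i,0,j}[p]$ from $A_i[p]$ and $N_i[p]$, provided that bit $i+1$ of the address is $j$. From a slot of type $X$, derive the slot that its value designates as the next one.
\item Derive $A'_S[p]$ from $Q[p]$ if $p<T$, and give it the value $0$ otherwise. Derive any other reply slot $Y'$ from $Y$ and $Z'$, provided that the value of $Y$ designates $Z$ as the next slot.
\end{enumerate}
By induction on derivations, only the listed slots receive values, and these are the intended ones. By induction on $t$, all intended values are derivable. The route of $t$ needs only $Q[t]$ and the counters of earlier times, and its reply needs only a record of index at most $t$.

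Each rule has at most two premises. The position of a premise arises from that of the conclusion by doing nothing, flipping one bit or subtracting one. So $O(\log\ell)$ bits describe the premises relative to the conclusion. The proviso and the result of a rule are computable in polynomial time from the input, the names and the values of the premises. They are therefore computed by a logspace-uniform circuit of polynomial size.

\smallskip\noindent
\emph{The machine.} The machine verifies claims of the form ``this slot has a value, and its $j$-th bit is $\epsilon$''. It keeps the position on the main tape, and the tag, $j$ and $\epsilon$ on the auxiliary tape. It starts with the claim that the first bit of $Q[T-1]$ is $1$.

To verify a claim, it guesses a rule and then branches universally. For each premise, one branch guesses the first bit of its value and verifies that claim. Two further branches verify that the proviso gate of the circuit has value $1$, and that the $j$-th result gate has value $\epsilon$. The value of a gate is verified by guessing consistent values for its arguments and choosing one of them universally. A bit of the input or of a name is checked directly. A bit of a premise becomes the next claim, and the position is changed in place. Only $O(\log\ell)$ auxiliary bits are used besides the input.

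True claims are accepted, by induction on their derivation. Conversely, consider an accepted claim and use induction on the height of its accepting tree. The premises of the guessed rule have values, and these values are unique. All accepted claims about gates are then true for these values. So the proviso holds, and the claim is true.
\end{proof}

\subsection{Complexity of Attractor Control}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
\emph{Upper bound.} A suitable feedback exists if and only if there is a non-empty set $W$ of states with $y=0$ such that each state of $W$ has a colour whose edges all stay in $W$. Indeed, an attractor with $y=0$ is such a set, and such a set contains an attractor under the corresponding feedback. The largest such $W$ is found by repeatedly deleting violating states. With one flag per state and colour, each edge is inspected a constant number of times. This takes time $2^nn^{O(1)}$.

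\smallskip\noindent
\emph{Lower bound.} Suppose that a RAM decides the problem in time $O(2^{\,n-n^{6/7}})$. Let its word length be at most the $c$-th power of its input length, where $c\ge1$ is an integer.

Let $D$ be the set of words $x$ with the following property: $x$ is a padded description of a RAM that rejects $x$ within $2^{\ell^2}$ steps when run with word length $\ell^{3c}$, where $\ell=|x|$. Step-by-step simulation decides $D$ in time $2^{\ell^2}\ell^{O(1)}$ with polynomial word length. Let $M$ be the machine for $D$ given by Lemma~\ref{lem:ram}, with $S\ge\ell^2$.

Given $x$, construct the extended network of Theorem~\ref{thm:sim} for $M$. It has $n$ variables, where $\ell^2\le n\le\ell^2+O(\ell^{5/3})$. For large $\ell$, its description has at most $\ell^3$ bits. By Theorem~\ref{thm:sim}(b),(c) and~\eqref{eq:ext}, we have $x\in D$ if and only if attractor control has a negative answer. Hence some RAM with word length $\ell^{3c}$ decides $D$ on all long inputs in time
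\[
2^{\,\ell^2+O(\ell^{5/3})-\ell^{12/7}}\,\ell^{O(1)}=o(2^{\ell^2}),
\]
since $12/7>5/3$. On a sufficiently long padded description of itself, this RAM accepts if and only if it rejects. This is a contradiction.
\end{proof}

The proof reduces $D$ to the question whether $v_0$ lies in the set
\[
\mu X.\ \{v\mid\acc=1\text{ in }v\}\cup\bigl(\pr{Pre}(\cG(0),X)\cap\pr{Pre}(\cG(1),X)\bigr),
\]
where \pr{Pre} gives the predecessors of a set. The same unconditional lower bound therefore holds for model checking this single fixed-point formula on sparse networks.

\section{Conclusions}

Asynchronous Boolean networks can use almost all of their variables as memory, even with in-degree and out-degree two. As a result, explicit enumeration has the optimal exponent for attractor control, and BDDs give no polynomial saving for SCC decomposition in the worst case. Sparsity makes fixed points computable in subexponential time, but it has no such effect on these problems. Our networks are artificial, so the results do not question the practical value of symbolic methods. They show that an explanation of this value must use properties beyond bounded degree alone, or canalisation with bounded in-degree alone.

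Two questions remain open. The grid block uses exclusive or, while the lane block has pins of large out-degree. We do not know whether the exponent stays the same for networks that are both canalising and of bounded out-degree. We also do not know whether Theorem~\ref{thm:control} holds for randomised algorithms.

\end{document}
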